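\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\tru}{\mathsf{tt}}
\newcommand{\fls}{\mathsf{ff}}
\newcommand{\lfp}{\mathsf{min}}
\newcommand{\gfp}{\mathsf{max}}
\newcommand{\HML}{\ensuremath{\mathrm{HML}^d}}
\newcommand{\muHML}{\ensuremath{\mu\mathrm{HML}^d}}
\newcommand{\minHML}{\ensuremath{\mathrm{minHML}^d}}
\newcommand{\maxHML}{\ensuremath{\mathrm{maxHML}^d}}
\newcommand{\cHML}{\ensuremath{\mathrm{cHML}^d}}
\newcommand{\sHML}{\ensuremath{\mathrm{sHML}^d}}
\newcommand{\dlHML}{\ensuremath{\mathrm{dlHML}^d}}

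\title{Maximal Monitorable Fragments of the Modal Mu-Calculus\\ with Data: A Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monitorable fragment of a logic is maximal when it expresses every property of the logic that can be verified at runtime. For the modal $\mu$-calculus over data words, Aceto et al.\ found such a fragment for the formulae without greatest fixed points, over data with equality only. We determine how far their theorem extends. Over every decidable homogeneous data domain, such as the ordered rationals, the 64 sublogics obtained by selecting quantifiers, connectives and fixed points fall into two classes. For 56 of them, one simple decidable fragment is maximal. For the other eight, including the full logic, no $\Sigma^1_2$ set of formulae is maximal, and monitorability is $\Pi^1_2$-complete. When monitors must be computable, the full logic has a maximal fragment that is $\Pi^0_2$, but none that is $\Sigma^0_2$.
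\end{abstract}

\section{Introduction}

A runtime monitor reads an execution one event at a time and must base its verdict on a finite prefix. Only some specifications can be checked in this way, and one would like a syntax for them. This means a fragment in which every formula has a monitor and every monitorable property can be written. Over finite alphabets, the modal $\mu$-calculus has such a \emph{maximal} fragment, obtained by forbidding one kind of fixed point~\cite{adventures}.

Aceto, Achilleos, Attard, Exibard, Francalanza, Ing\'olfsd\'ottir and Lehtinen~\cite{source} study this question for \muHML, in which events carry values from an infinite domain with equality. Their main theorem concerns \minHML, the sublogic without greatest fixed points. Each of its formulae has an optimal computable monitor, and a guarded fragment expresses all the monitorable ones~\cite[Section~4.1]{source}.

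They also prove that monitorability is undecidable for the safety fragment \sHML, and infer that the full logic has no decidable maximal fragment~\cite[Section~4.2]{source}. Their argument shows that the set of \emph{all} monitorable formulae is undecidable. It leaves room for a decidable set with one formula for each monitorable \emph{property}, which is what maximality means in their positive theorem. The distinction matters: \sHML{} itself has a decidable maximal fragment (Theorem~\ref{thm:disj}).

We settle the question up to equivalence, for equality and for every other decidable homogeneous domain. Our contributions are:
\begin{itemize}
\item An extension of the main theorem of~\cite{source} to all these domains, with a simpler fragment and a translation of linear size (Theorem~\ref{thm:min}).
\item A dichotomy for the sublogics given by a choice of operators (Theorem~\ref{thm:main}). Either our fragment is maximal, or no $\Sigma^1_2$ set of formulae is. In the second case the bound is sharp, since monitorability is $\Pi^1_2$-complete.
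\item The exact threshold for computable monitors (Theorem~\ref{thm:eff}). The full logic has a $\Pi^0_2$ maximal fragment and no $\Sigma^0_2$ one, hence no recursively enumerable one. The lower bound holds already for conjunctions of a co-safety and a safety formula, although their disjunctions have a decidable maximal fragment.
\end{itemize}

\paragraph*{Related work}
Amara et al.~\cite{amara} identify the largest monitorable fragments of a timed $\mu$-calculus, relative to a language of monitors. Gianola, Montali and Winkler~\cite{gianola} use model completions to monitor quantifier-free temporal properties of finite traces with data. Klin and \L e\l yk~\cite{klin} study $\mu$-calculi with atoms, and Lemma~\ref{lem:basic}(2) is a variant of their model-checking argument.

Our positive results use the informative prefixes of Kupferman and Vardi~\cite{kv}, and the classical fact that positive inductions close at stage $\omega$ in saturated structures~\cite{barwise}. For equality, \cite{source} obtains a similar effect by leaving infinitely many values unused. The use of data values as addresses goes back to Neven, Schwentick and Vianu~\cite{nsv}. B\"uchi Turing machines accept exactly the $\Sigma^1_1$ sets~\cite{cg}, and Finkel~\cite{finkel} showed that many problems on B\"uchi counter automata are $\Pi^1_2$-complete. Our completeness proof is of the same kind. The closest precedent for our $\Sigma^0_2$ bound is the theorem of Stolboushkin and Taitslin~\cite{st} that finite database queries have no effective syntax, which also exploits the totality problem for machines.

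\section{The Logic \muHML}

We recall the logic of~\cite{source}, allowing more predicates on data.

\subsection{Data Domains and Traces}

The \emph{data domain} $\D$ is a countably infinite structure over a finite relational signature that includes equality. We assume that it is \emph{homogeneous}: every isomorphism between finite substructures extends to an automorphism. We also assume that it is \emph{decidable}: values are coded by natural numbers, and truth of first-order formulae with parameters is decidable. Examples are pure equality, $(\mathbb{Q},<)$ and the random graph.

Automorphisms are called \emph{renamings}, and a set preserved by all of them is \emph{invariant}. Two words of equal length have the same \emph{type} if they satisfy the same atomic formulae, or equivalently if a renaming maps one to the other. There are finitely many types of each length, so every invariant subset of $\D^n$ has a quantifier-free definition. Every expansion of $\D$ by finitely many constants is $\omega$-categorical: it is isomorphic to every countable structure with the same theory~\cite[Sections~7.3 and~7.4]{hodges}.

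A \emph{trace} is a sequence $t=t_0t_1\cdots\in\D^\omega$. The sets $w\D^\omega$, for $w\in\D^*$, form a basis of the topology on traces. Two traces are \emph{similar} if their prefixes of each length have the same type. An invariant open set contains either both or neither of two similar traces.

\begin{lemma}\label{lem:konig}
Let $G\subseteq\D^*$ be invariant and closed under extension. If every trace in $w\D^\omega$ has a prefix in $G$, then $w\D^n\subseteq G$ for some $n$.
\end{lemma}
\begin{proof}
Call a word \emph{large} if it has arbitrarily long extensions outside $G$. Largeness is invariant, and no large word is in $G$. The words $vd$ with $d\in\D$ have finitely many types, so if $v$ is large then some $vd$ is large. If no $n$ works, then $w$ is large, and iterating gives a trace in $w\D^\omega$ with no prefix in $G$.
\end{proof}

\subsection{Syntax and Semantics}

Formulae are given by the grammar
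\[
\varphi::=\tru\mid\fls\mid\dia{b}\varphi\mid[b]\varphi\mid\exists x.\varphi\mid\forall x.\varphi\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\lfp X.\varphi\mid\gfp X.\varphi\mid X.
\]
The \emph{constraint} $b$ is a quantifier-free formula over the data variables and a symbol $\star$ for the current letter. As in~\cite{source}, recursion is guarded: a modality separates each occurrence of $X$ from its binder.

For $C\subseteq\{\exists,\forall,\vee,\wedge,\lfp,\gfp\}$, the sublogic $\HML(C)$ allows $\tru$, $\fls$, both modalities and the operators in $C$. The sublogic \minHML{} omits only $\gfp$, the sublogic \maxHML{} omits only $\lfp$, and \HML{} omits both. The co-safety fragment \cHML{} is built from $\tru$, diamonds, $\exists$, $\vee$, $\wedge$ and $\lfp$. The safety fragment \sHML{} is its dual.

The logic is the ordinary modal $\mu$-calculus interpreted on pairs of an environment and an index in the trace. Its semantics can therefore be given by the usual evaluation game~\cite{bs}. A position is a triple $(\psi,\delta,p)$ of a subformula, an environment for the data variables and an index.
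\begin{itemize}
\item Verifier chooses at $\vee$ and $\exists$, and Refuter chooses at $\wedge$ and $\forall$. Verifier wins at $\tru$ and loses at $\fls$.
\item From $\dia{b}\psi$ or $[b]\psi$, play moves to $(\psi,\delta,p+1)$ if $b$ holds under $\delta$ with $\star=t_p$. Otherwise Verifier loses at a diamond and wins at a box.
\item From a fixed point or its variable, play moves to the body of the fixed point with $\delta$ unchanged. Thus rebinding a data variable before recursing acts as an assignment.
\item Verifier wins an infinite play if the outermost variable unfolded infinitely often is bound by $\gfp$.
\end{itemize}
For closed $\varphi$, we write $t\models\varphi$ if Verifier wins from $\varphi$ at index $0$. The set $\sem{\varphi}$ of these traces is invariant, and $\varphi\equiv\psi$ means $\sem{\varphi}=\sem{\psi}$.

If $\varphi$ has no free recursion variables, its dual $\neg\varphi$ expresses its negation. We also use systems of fixed-point equations. These are turned into formulae by substitution and the corresponding fixed-point binders, with no other operators~\cite{an}.

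\subsection{The Complexity of Satisfaction}

We use the lightface arithmetical and analytical hierarchies~\cite{rogers}, and identify formulae with their codes.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The relation $t\models\varphi$ is $\Delta^1_2$.
\item From $\varphi$ and a finite $\Sigma\subset\D$, one can compute an automaton showing that $\sem{\varphi}\cap\Sigma^\omega$ is $\omega$-regular. In particular, $wd^\omega\models\varphi$ is decidable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The statement that some strategy wins all plays is $\Sigma^1_2$. So is the same statement for $\neg\varphi$.

(2) Replace each environment by its type over $\Sigma$. Environments with the same type are related by a renaming that fixes $\Sigma$ pointwise, so this does not change the winner on traces in $\Sigma^\omega$. The result is a finite alternating parity automaton. It is computable because $\D$ is decidable.
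\end{proof}

\section{Maximal Monitorable Fragments}

\subsection{Monitorability and Maximality}

We monitor for satisfactions, and results on violations follow by duality. The following notions are those of~\cite{source}, phrased in terms of prefixes.

\begin{definition}
A word $w$ is a \emph{good prefix} for a closed formula $\varphi$ if $w\D^\omega\subseteq\sem{\varphi}$. The formula is \emph{monitorable} if every satisfying trace has a good prefix, that is, if $\sem{\varphi}$ is open. It is \emph{effectively monitorable} if $\sem{\varphi}=W\D^\omega$ for a recursively enumerable (r.e.) set $W$. It has an \emph{optimal effective monitor} if its good prefixes form an r.e.\ set.
\end{definition}

\begin{definition}
A set $\mathcal F$ of closed formulae \emph{covers} a set of formulae if each of them is equivalent to a member of $\mathcal F$. It is \emph{maximal for} a sublogic if its members are monitorable and it covers the monitorable formulae of that sublogic. We allow $\mathcal F$ to use all of \muHML.

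A set $C$ of operators is \emph{wild} if it contains $\lfp$, $\gfp$ and one of the pairs $\{\exists,\vee\}$, $\{\exists,\wedge\}$, $\{\forall,\vee\}$. Otherwise it is \emph{tame}.
\end{definition}

Eight of the 64 sets are wild. Our two main results are as follows; the decidable fragment \dlHML{} is defined in Section~\ref{sec:dl}.

\begin{theorem}\label{thm:main}
Let $C\subseteq\{\exists,\forall,\vee,\wedge,\lfp,\gfp\}$.
\begin{enumerate}
\item If $C$ is tame, then \dlHML{} is maximal for $\HML(C)$, and every monitorable formula of $\HML(C)$ is effectively monitorable.
\item If $C$ is wild, then no $\Sigma^1_2$ set is maximal for $\HML(C)$. Monitorability and effective monitorability are both $\Pi^1_2$-complete for $\HML(C)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:eff}
\begin{enumerate}
\item No $\Sigma^0_2$ set of monitorable formulae covers the effectively monitorable formulae of the form $\varphi\wedge\psi$ with $\varphi\in\cHML$ and $\psi\in\sHML$.
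\item Some $\Pi^0_2$ set of effectively monitorable formulae covers all the effectively monitorable formulae of \muHML. A monitor can be computed from each of its members.
\end{enumerate}
\end{theorem}

\subsection{The Deadline Fragment: \dlHML}\label{sec:dl}

Let $\varphi\in\minHML$ be closed. We remove its boxes using $[b]\psi\equiv\dia{\neg b}\tru\vee\dia{\mathsf{true}}\psi$. Verifier then wins a play only by reaching $\tru$.

Play the game on a finite word $w$, with Verifier losing at a diamond when no letter remains. If she wins, then $w$ is \emph{informative} for $\varphi$. Let $I(\varphi)$ be the set of traces with an informative prefix.

By guardedness, plays on words of length $n$ have bounded length. Unfolding the game thus gives first-order formulae $\theta_{\psi,n}(\bar x,y_1,\dots,y_n)$, which say that Verifier wins from the subformula $\psi$ with environment $\bar x$ and remaining letters $y_1\cdots y_n$. Moreover, $\theta_{\psi,n}$ implies $\theta_{\psi,n+1}$. Hence the informative words are good prefixes, and they form a decidable invariant set that is closed under extension.

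Because of universal quantifiers, a trace may satisfy $\varphi$ without having an informative prefix. The next lemma says that this disappears on a suitable copy of the trace. Its proof is in Appendix~\ref{app:sat}.

\begin{lemma}\label{lem:sat}
Let $\Phi$ be a finite set of closed formulae of \minHML, and let $w$ be a prefix of a trace $t$. There is a trace $t'\in w\D^\omega$, similar to $t$, such that for all $\varphi\in\Phi$,
\[
t'\models\varphi\iff t\in I(\varphi).
\]
If $t$ contains finitely many values, one can take $t'=t$.
\end{lemma}

To define $I(\varphi)$ in the logic, we use a data value as a deadline. Let $x,z$ be fresh variables, and put
\[
x\preceq z\;:=\;\lfp X.(\dia{\star=x}\tru\vee\dia{\star\neq z}X).
\]
This says that $x$ occurs, and that $z$ does not occur strictly before the first $x$. In particular, $z\preceq z$ says that $z$ occurs. Let $\varphi^x$ result from $\varphi$ by replacing every $\dia{b}$ with $\dia{b\wedge\star\ne x}$. Define
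\[
\mathsf{dl}(\varphi)\;:=\;\exists z.\big(z\preceq z\wedge\forall x.(x\preceq z\vee\varphi^x)\big).
\]
The fragment $\dlHML\subseteq\minHML$ consists of these formulae. Its membership is decidable, and $\mathsf{dl}(\varphi)$ has size linear in that of $\varphi$.

\begin{theorem}\label{thm:min}
For every closed $\varphi\in\minHML$, the sets $\sem{\mathsf{dl}(\varphi)}$ and $I(\varphi)$ are both equal to the interior of $\sem{\varphi}$. Hence $\mathsf{dl}(\varphi)$ is effectively monitorable, and $\varphi$ is monitorable if and only if $\varphi\equiv\mathsf{dl}(\varphi)$. Moreover, $\varphi$ has an optimal effective monitor.
\end{theorem}
\begin{proof}
The set $I(\varphi)$ is open and contained in $\sem{\varphi}$. Conversely, if $t$ has a good prefix $w$, then the trace $t'$ of Lemma~\ref{lem:sat} satisfies $\varphi$, so $t\in I(\varphi)$. Thus $I(\varphi)$ is the interior.

If the value of $x$ first occurs in $t$ at index $n$, then $\varphi^x$ holds exactly when $t_0\cdots t_{n-1}$ is informative. If it never occurs, then $\varphi^x$ holds exactly when $\varphi$ does.

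Suppose that $t$ has an informative prefix $w$, which we may take to be non-empty. Let $z$ be the value of $w$ whose first occurrence comes last. Every $x$ in $w$ satisfies $x\preceq z$, and every other $x$ satisfies $\varphi^x$. So $t\models\mathsf{dl}(\varphi)$.

Suppose that $t\models\mathsf{dl}(\varphi)$, with witness $z$. If some value $x$ first occurs after the first $z$, then $\varphi^x$ provides an informative prefix. Otherwise $t$ contains finitely many values. Taking $x$ outside them gives $t\models\varphi$, and Lemma~\ref{lem:sat} gives $t\in I(\varphi)$.

Finally, by Lemma~\ref{lem:konig}, a word $w$ is good if and only if, for some $n$, all words in $w\D^n$ are informative. For each $n$ this is a first-order property of $w$, so the good prefixes are r.e.
\end{proof}

\begin{remark}
Homogeneity cannot simply be dropped. Over $(\N,<)$, zero and successor are first-order definable, so the equations of Appendix~\ref{app:run} can simulate a counter machine $M$ on any trace. Then \minHML{} can say that, for every $n$, the machine runs for at least $n$ steps on input $t_0$. This property depends only on $t_0$, so it is monitorable. It is not effectively monitorable if the halting problem of $M$ is undecidable.
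\end{remark}

\subsection{The Tame Sublogics}

\begin{theorem}\label{thm:disj}
Let $\varphi\in\minHML$ and $\psi\in\maxHML$ be closed. If $\varphi\vee\psi$ is monitorable, then it is equivalent to $\varphi\vee\eta$ for some $\eta\in\HML$. In particular, \HML{} covers the monitorable formulae of \maxHML.
\end{theorem}
\begin{proof}
Put $P=\sem{\varphi\vee\psi}$ and $\chi=\neg\psi\in\minHML$. Given $t$, apply Lemma~\ref{lem:sat} to $\{\varphi,\chi\}$. As $P$ is open and invariant,
\[
t\in P\iff t'\in P\iff t\in I(\varphi)\text{ or }t\notin I(\chi).
\]
So every trace has a prefix that is good for $\varphi\vee\psi$ or informative for $\chi$. By Lemma~\ref{lem:konig}, there is an $n\geq1$ such that every word of length $n$ has one of these two properties.

Let $H$ be the set of traces whose prefix of length $n$ is not informative for $\chi$. Then $\D^\omega\setminus I(\chi)\subseteq H\subseteq P$, and therefore $P=\sem{\varphi}\cup H$. The set $H$ is invariant and depends on $n$ letters. Hence, for a suitable constraint $b$, it is defined by
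\[
\eta=\exists x_1.\dia{\star=x_1}\cdots\exists x_n.\dia{\star=x_n\wedge b(x_1,\dots,x_n)}\tru.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Theorem~\ref{thm:min}, it suffices to express each monitorable $\varphi\in\HML(C)$ in \minHML. This is immediate if $\gfp\notin C$, and follows from Theorem~\ref{thm:disj} if $\lfp\notin C$. Three cases remain.

\emph{$C$ has no binary connective.} The syntax tree of $\varphi$ is a path, so at most one recursion variable occurs. Deleting unused binders leaves a formula of \minHML{} or \maxHML.

\emph{$C$ has no quantifier.} Constraints mention only $\star$, so $\varphi$ defines an open $\omega$-regular language over the finite alphabet of types of single values. Its good prefixes form a regular language. An automaton for them gives a system of least fixed-point equations for $\varphi$.

\emph{$C=\{\forall,\wedge,\lfp,\gfp\}$.} Let $\chi$ be $\neg\varphi$ with its boxes removed, prefixed by existential quantifiers for all its data variables. Then $\sem{\chi}$ is closed, and only Verifier makes choices in the game for $\chi$. For each subformula $\psi$, consider the environments from which she wins $\psi$ on some trace. They form an invariant set, defined by a constraint $s_\psi$. Obtain $\chi'\in\maxHML$ by replacing each $\dia{b}\psi$ with $\dia{b\wedge s_\psi}\psi$, and each $\lfp$ with $\gfp$.

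A winning play for $\chi$ is also winning for $\chi'$. Conversely, take a winning play for $\chi'$ on $t$. If it is finite, it is winning for $\chi$. If it is infinite, it reads all of $t$, by guardedness. After each letter, the constraint $s_\psi$ ensures that the play so far extends to a winning play for $\chi$ on some continuation. So $t$ lies in the closure of $\sem{\chi}$, which is $\sem{\chi}$. Thus $\varphi\equiv\neg\chi'\in\minHML$.
\end{proof}

\section{Beyond the Tame Sublogics}

\subsection{No Maximal Fragment for Monitorability\dots}

Every wild sublogic can simulate B\"uchi machines while preserving openness. The encoding is in Appendix~\ref{app:enc}.

\begin{lemma}\label{lem:enc}
Let $C$ be wild. There is a computable continuous map $\mathsf{enc}:2^\omega\to\D^\omega$ with the following property. From an index of a $\Sigma^1_1$ set $A\subseteq2^\omega$, one can compute a closed formula $\varphi_A\in\HML(C)$ such that:
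\begin{enumerate}
\item $\mathsf{enc}(\alpha)\models\varphi_A$ if and only if $\alpha\in A$;
\item $\varphi_A$ is monitorable if and only if $A$ is open;
\item $\varphi_A$ is valid if $A=2^\omega$.
\end{enumerate}
\end{lemma}

We also need the following form of the Novikov--Kond\^o--Addison uniformisation theorem~\cite[4E.4]{mosch}. For every $\Sigma^1_2$ relation $S\subseteq\N^2$ there is a $\Pi^1_1$ relation $U\subseteq\N^2\times2^\omega$ such that $U(i,k,\beta)$ holds for exactly one $\beta$ when $S(i,k)$ holds, and for none otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\mathcal F$ be a $\Sigma^1_2$ set of monitorable formulae. Enumerate the closed formulae of \muHML{} computably as $\psi_0,\psi_1,\dots$, and put
\[
B_i=\{\alpha\in2^\omega\mid\mathsf{enc}(\alpha)\not\models\psi_i\}.
\]
The relation $\alpha\in B_i$ is $\Delta^1_2$ by Lemma~\ref{lem:basic}, and $B_i$ is closed whenever $\psi_i\in\mathcal F$. We build a closed set that follows $B_i$ towards the point $1^i01^\omega$ and goes one step further. Define the $\Sigma^1_2$ relation
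\[
S(i,k)\iff\psi_i\in\mathcal F\ \wedge\ 1^i01^\omega\notin B_i\ \wedge\ \forall j<k\ \exists\beta\ (1^i01^j0\beta\in B_i).
\]
If one of the first two conjuncts fails, then $S(i,k)$ holds for no $k$. If both hold, then $B_i$ avoids a neighbourhood of $1^i01^\omega$. So there is a least $k_i$ such that no member of $B_i$ begins with $1^i01^{k_i}0$, and $S(i,k)$ holds exactly for $k\leq k_i$.

Take $U$ as above, and let
\[
B=\{1^\omega\}\cup\{1^i01^k0\beta\mid U(i,k,\beta)\}.
\]
This set is $\Pi^1_1$. For each $i$, only finitely many of its members begin with $1^i0$. Its only possible limit point is therefore $1^\omega$, so it is closed. Put $A=2^\omega\setminus B$. By Lemma~\ref{lem:enc}, $\varphi_A\in\HML(C)$ is monitorable.

Suppose that $\varphi_A\equiv\psi_i\in\mathcal F$. Then $B_i=B$. Since $1^i01^\omega\notin B$, the number $k_i$ is defined and $S(i,k_i)$ holds. So $B$ has a member beginning with $1^i01^{k_i}0$, while $B_i$ has none. This contradiction shows that $\mathcal F$ is not maximal.

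We turn to completeness. Let $(W_j)_{j\in\N}$ list the r.e.\ subsets of $\D^*$. Monitorability and effective monitorability are expressed by
\[
\forall t\,\big(t\models\varphi\rightarrow\exists n\,\forall u\ (t_0\cdots t_nu\models\varphi)\big)
\quad\text{and}\quad
\exists j\,\forall t\,\big(t\models\varphi\leftrightarrow t\in W_j\D^\omega\big).
\]
Both are $\Pi^1_2$ by Lemma~\ref{lem:basic}. For hardness, write a given $\Pi^1_2$ set as $Z=\{n\mid\forall\beta\ R(n,\beta)\}$ with $R\in\Sigma^1_1$. Put $A_n=\{0^\omega\}\cup\{0^k1\beta\mid k\in\N,\ R(n,\beta)\}$. If $n\in Z$, then $\varphi_{A_n}$ is valid, hence effectively monitorable. Otherwise $A_n$ contains no neighbourhood of $0^\omega$, so $\varphi_{A_n}$ is not monitorable.
\end{proof}

\subsection{\dots Nor an Enumerable One for Computable Monitors}

The formula just constructed need not have a computable monitor, so Theorem~\ref{thm:eff} requires a different argument. We use deterministic counter machines that receive their input in the first counter. The set of those that halt on every input is $\Pi^0_2$-complete, and so it is not $\Sigma^0_2$~\cite{rogers}. The next lemma is proved in Appendix~\ref{app:run}.

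\begin{lemma}\label{lem:run}
From a counter machine $M$, one can compute a closed formula $\mathsf{run}_M\in\cHML$ that holds on $t$ if and only if, for some $i,k\geq0$:
\begin{itemize}
\item $M$ runs for at least $k$ steps on input $i$; and
\item $t$ begins with $d^{i+1}e^{k+1}f_0\cdots f_m$, where $d,e,f_0,\dots,f_m$ are pairwise distinct, and $m\leq i+k$ is the largest counter value in the first $k+1$ configurations.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:eff}(1)]
Consider the formula
\[
\varphi_M=\big(\exists x.\dia{\star=x}\lfp X.(\dia{\star\neq x}\tru\vee\dia{\mathsf{true}}X)\big)\wedge\neg\mathsf{run}_M.
\]
Its first conjunct is in \cHML{} and says that the trace is not constant. Its second conjunct is in \sHML.

If $M$ halts on every input, then $\varphi_M$ is effectively monitorable. The monitor waits until it has read $d^{i+1}e$ with $e\neq d$, and computes the running time $h$ of $M$ on $i$. By Lemma~\ref{lem:run}, the first $2i+2h+3$ letters then determine, computably, whether $\mathsf{run}_M$ holds.

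If $M$ diverges on $i$, choose pairwise distinct values $d,e,f_0,f_1,\dots$. Then $d^{i+1}e^\omega$ satisfies $\varphi_M$. It is the limit of the traces $d^{i+1}e^{k+1}f_0\cdots f_{i+k}f_{i+k}^\omega$, all of which violate $\varphi_M$. Hence no monitorable formula agrees with $\varphi_M$ on all eventually constant traces.

Let $\mathcal F$ be a set of monitorable formulae that covers the formulae in the statement. By the last two paragraphs, $M$ halts on every input if and only if
\[
\exists\psi\in\mathcal F\ \ \forall w\in\D^*\ \forall d\in\D\ \ (wd^\omega\models\psi\leftrightarrow wd^\omega\models\varphi_M).
\]
The condition in parentheses is decidable by Lemma~\ref{lem:basic}. If $\mathcal F$ were $\Sigma^0_2$, the set of total machines would be $\Sigma^0_2$ too.
\end{proof}

For the upper bound, we use the fact that a trace with infinitely many values lets a formula simulate any monitor. Let $\widetilde W_j$ be the r.e.\ set of words that have the same type as a word of $W_j$. The next lemma is proved in Appendix~\ref{app:arith}.

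\begin{lemma}\label{lem:arith}
There is a closed formula $\mathsf{inf}$ that holds exactly on the traces with infinitely many values. From $j$ one can compute a closed formula $\mathsf{acc}_j$ that holds on such a trace $t$ if and only if $t\in\widetilde W_j\D^\omega$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:eff}(2)]
Call $(\varphi,j)$ \emph{coherent} if $\sem{\varphi}$ and $\widetilde W_j\D^\omega$ contain the same traces with finitely many values. Let
\[
\xi_{\varphi,j}=(\mathsf{inf}\wedge\mathsf{acc}_j)\vee(\neg\mathsf{inf}\wedge\varphi),
\]
padded with $j$ conjuncts $\tru$ so that $(\varphi,j)$ can be recovered from it. Let $\mathcal F$ consist of the formulae $\xi_{\varphi,j}$ for coherent pairs.

For a coherent pair, $\sem{\xi_{\varphi,j}}=\widetilde W_j\D^\omega$, which provides the monitor. If $\varphi$ is effectively monitorable, then $\sem{\varphi}=W_j\D^\omega$ for some $j$. By invariance, $\sem{\varphi}=\widetilde W_j\D^\omega$. So $(\varphi,j)$ is coherent and $\varphi\equiv\xi_{\varphi,j}$.

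It remains to show that coherence is $\Pi^0_2$. For a finite non-empty $\Sigma\subset\D$, put $L=\sem{\varphi}\cap\Sigma^\omega$ and $G=\{w\in\Sigma^*\mid w\Sigma^\omega\subseteq L\}$. By Lemma~\ref{lem:basic}, automata for both can be computed. By K\"onig's lemma, $L=\widetilde W_j\D^\omega\cap\Sigma^\omega$ if and only if:
\begin{enumerate}
\item $L=G\Sigma^\omega$;
\item $\widetilde W_j\cap\Sigma^*\subseteq G$; and
\item for every $w\in G$ there is an $n$ such that each word in $w\Sigma^n$ has a prefix in $\widetilde W_j$.
\end{enumerate}
These conditions are decidable, $\Pi^0_1$ and $\Pi^0_2$ respectively, uniformly in $\varphi$, $j$ and $\Sigma$. Coherence says that they hold for all $\Sigma$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:eff} determines the threshold for computable monitors in the full logic. We have not determined it for every wild sublogic separately. In particular, we do not know whether an r.e.\ set of monitorable formulae covers the effectively monitorable formulae of $\HML(\{\exists,\vee,\lfp,\gfp\})$.
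\end{remark}

\begin{thebibliography}{99}
\bibitem{source} L.~Aceto, A.~Achilleos, D.~P.~Attard, L.~Exibard, A.~Francalanza, A.~Ing\'olfsd\'ottir and K.~Lehtinen. Monitorability for the modal mu-calculus over systems with data: From practice to theory. In \emph{CONCUR 2025}, LIPIcs 348, article~4. arXiv:2506.06172.
\bibitem{adventures} L.~Aceto, A.~Achilleos, A.~Francalanza, A.~Ing\'olfsd\'ottir and K.~Lehtinen. Adventures in monitorability: From branching to linear time and back again. \emph{Proc.\ ACM Program.\ Lang.} 3(POPL), 2019.
\bibitem{amara} M.~Amara, M.~A.~Foughali, G.~Bernardi, A.~Francalanza and N.~Ordo\~no Wallig. On the monitorability of linear-time timed logics. arXiv:2611.25276, 2026.
\bibitem{an} A.~Arnold and D.~Niwi\'nski. \emph{Rudiments of $\mu$-Calculus}. North-Holland, 2001.
\bibitem{barwise} J.~Barwise. \emph{Admissible Sets and Structures}. Springer, 1975.
\bibitem{bs} J.~Bradfield and C.~Stirling. Modal mu-calculi. In \emph{Handbook of Modal Logic}. Elsevier, 2007.
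\bibitem{cg} R.~S.~Cohen and A.~Y.~Gold. $\omega$-computations on Turing machines. \emph{Theor.\ Comput.\ Sci.} 6, 1978.
\bibitem{finkel} O.~Finkel. Highly undecidable problems for infinite computations. \emph{RAIRO Theor.\ Inform.\ Appl.} 43, 2009. arXiv:0901.0373.
\bibitem{gianola} A.~Gianola, M.~Montali and S.~Winkler. Monitoring data-aware temporal properties. arXiv:2605.14666, 2026.
\bibitem{hodges} W.~Hodges. \emph{Model Theory}. Cambridge University Press, 1993.
\bibitem{klin} B.~Klin and M.~\L e\l yk. Scalar and vectorial $\mu$-calculus with atoms. \emph{Log.\ Methods Comput.\ Sci.} 15, 2019. arXiv:1803.06752.
\bibitem{kv} O.~Kupferman and M.~Y.~Vardi. Model checking of safety properties. \emph{Formal Methods Syst.\ Des.} 19, 2001.
\bibitem{mosch} Y.~N.~Moschovakis. \emph{Descriptive Set Theory}, 2nd edition. AMS, 2009.
\bibitem{nsv} F.~Neven, T.~Schwentick and V.~Vianu. Finite state machines for strings over infinite alphabets. \emph{ACM Trans.\ Comput.\ Log.} 5, 2004.
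\bibitem{rogers} H.~Rogers. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.
\bibitem{st} A.~P.~Stolboushkin and M.~A.~Taitslin. Finite queries do not have effective syntax. In \emph{PODS 1995}.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:sat}}\label{app:sat}

For an elementary extension $E$ of $\D$, play the games for $\Phi$ on $t$ with the data variables ranging over $E$. Call a position $(\psi,\delta,p)$ \emph{hopeless} if
\[
E\models\neg\theta_{\psi,n}(\delta,t_p,\dots,t_{p+n-1})\quad\text{for all }n.
\]
The formulae $\theta_{\psi,n}$ follow the rules of the game and become weaker as $n$ grows. Hence $\tru$ is never hopeless, and a hopeless conjunction has a hopeless conjunct. Every move from a hopeless disjunction, existential quantifier, diamond, fixed point or recursion variable leads to a hopeless position. For a hopeless position $(\forall x.\psi,\delta,p)$, the set
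\[
\Gamma(y)=\{\neg\theta_{\psi,n}(\delta[x\mapsto y],t_p,\dots,t_{p+n-1})\mid n\in\N\}
\]
is finitely satisfiable in $E$.

Call $E$ \emph{rich} if it realises all these sets. Over a rich $E$, Refuter can keep the play among hopeless positions. He then wins, since Verifier can win only by reaching $\tru$. If $t\notin I(\varphi)$, the initial position is hopeless, so Refuter wins the game for $\varphi$ on $t$ over every rich $E$.

Suppose that $t$ has finitely many values. Then $\D$ itself is rich. Indeed, the parameters of $\Gamma$ form a finite tuple $\bar d$, and the tuples $\bar dy$ have finitely many types. The members of $\Gamma$ select a decreasing sequence of non-empty sets of these types, which has non-empty intersection. So $t'=t$ works.

In general, use compactness and the L\"owenheim--Skolem theorem to build an elementary chain $\D=E_0\prec E_1\prec\cdots$ of countable structures. Choose $E_{m+1}$ to realise the countably many sets $\Gamma$ whose environments lie in $E_m$. The union $E$ is a countable rich elementary extension of $\D$. By $\omega$-categoricity, with the letters of $w$ as constants, there is an isomorphism $g:E\to\D$ that fixes those letters.

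Put $t'=g(t)$. This trace extends $w$ and is similar to $t$. If $t\notin I(\varphi)$, then $g$ carries Refuter's winning strategy to the game on $t'$ over $\D$, so $t'\not\models\varphi$. If $t\in I(\varphi)$, then $t'\in I(\varphi)\subseteq\sem{\varphi}$ by similarity.\qed

\subsection{Proof of Lemma~\ref{lem:enc}}\label{app:enc}

\paragraph*{Automata}
We use nondeterministic B\"uchi automata with finitely many registers. A transition $(q,x,b,q')$ writes the current letter into the register $x$ and then checks an equality constraint $b$ on the registers. No register is tested before it has been written.

Every wild sublogic can express these automata. Let $(q,x_j,b_j,q_j)$, for $1\le j\le m$, be the transitions leaving $q$. If there are none, put $X_q=\fls$. Otherwise, according to which pair of operators is in $C$, use one of the equations
\begin{align*}
X_q&=\textstyle\bigvee_j\exists x_j.\dia{x_j=\star\wedge b_j}X_{q_j},\\
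X_q&=\textstyle\bigvee_j\forall x_j.\big(\dia{x_j\neq\star}\tru\vee\dia{b_j}X_{q_j}\big),\\
X_q&=\textstyle\exists s,s_1,\dots,s_m.\Big(\dia{\bigvee_js=s_j}\tru\wedge\bigwedge_j\exists x_j.\big(\dia{x_j=\star\wedge(s\neq s_j\vee b_j)}\tru\wedge[s=s_j]X_{q_j}\big)\Big).
\end{align*}
Each says that some transition $j$ can be taken, after which $X_{q_j}$ holds. In the third, Verifier selects $j$ by making $s$ equal to $s_j$ only, and disjunction occurs only inside constraints.

Bind the variables of accepting states by outermost greatest fixed points, and the others by least fixed points. Then close the formula of the initial state with either quantifier. The result defines the language of the automaton.

\paragraph*{Codes}
Write a trace as $o_0o_1v_0a_0v_1a_1\cdots$. Call an index $p$ a \emph{start} if $p=0$ or $v_{p-1}=v_0$. The trace is a \emph{code} if, for all $p$ and $q$:
\begin{enumerate}
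\item $o_0\neq o_1$ and $a_p\in\{o_0,o_1\}$;
\item $v_p=v_q$ implies $a_p=a_q$;
\item $v_p=v_q\neq v_0$ implies $v_{p+1}=v_{q+1}$;
\item if $p<q$ are consecutive starts, then $v_q\neq v_0$ and $v_{q+1}=v_p$.
\end{enumerate}
Any violation is witnessed by a finite prefix, so the set $K$ of codes is closed. An automaton accepts the complement of $K$ by guessing a violation and storing the boundedly many letters involved.

In a code, the sequence $v_0v_1\cdots$ consists of successive blocks
\[
(d_0)\,(d_1d_0)\,(d_2d_1d_0)\cdots
\]
with pairwise distinct $d_j$. To see this, suppose that block $n$ is $d_n\cdots d_0$. By~(4), the next block begins with $d_{n+1}d_n$ for some $d_{n+1}\neq d_0$. By~(3), it continues down to $d_0$. If $d_{n+1}=d_j$ with $1\leq j\leq n$, then~(3) gives $d_n=d_{j-1}$, which is impossible.

By~(1) and~(2), each $d_j$ is always followed by the same letter $o_{\alpha(j)}$. This defines a continuous map $\pi:K\to2^\omega$, sending the code to $\alpha$. Fix a computable sequence of distinct values $o_0,o_1,d_0,d_1,\dots$, and let $\mathsf{enc}(\alpha)$ be the code of $\alpha$ that uses them. This map is computable and continuous, and $\pi(\mathsf{enc}(\alpha))=\alpha$.

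\paragraph*{Simulation}
By the normal form for $\Sigma^1_1$ sets, there is a decidable $R$ such that $\alpha\in A$ if and only if
\[
\exists g\in\N^\N\ \forall n\ R(\alpha{\restriction}n,g{\restriction}n).
\]
Consider a nondeterministic counter machine that can query $\alpha$ at the value of a counter. In round $n$ it guesses a further value of $g$ by repeated increments, checks $R$, and passes through a distinguished state. It has a run that visits this state infinitely often exactly when $\alpha\in A$.

On a code, an automaton simulates this machine as follows. It stores $o_0$, $o_1$ and $d_0$, and represents the counter value $j$ by $d_j$. Each machine step acts on one counter. Step $s\geq0$ is performed while reading block $s+1$, and at that time all counter values are at most $s$.
\begin{itemize}
\item To increment or decrement, the automaton stores the value that precedes or follows $d_j$ in the block. It uses a spare register, and records in its state which register holds which counter.
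\item To test for zero, it compares $d_j$ with $d_0$.
\item To query $\alpha(j)$, it compares the letter after $d_j$ with $o_1$.
\end{itemize}
It passes through an accepting state once for each visit to the distinguished state.

The union of this automaton with the automaton for non-codes gives a formula $\varphi_A$ with
\[
\sem{\varphi_A}=(\D^\omega\setminus K)\cup\pi^{-1}(A).
\]
Items~1 and~3 of the lemma follow at once. If $A$ is open, then the complement of $\sem{\varphi_A}$ is closed in $K$, hence closed. Conversely, if $\sem{\varphi_A}$ is open, then so is $A=\mathsf{enc}^{-1}(\sem{\varphi_A})$.\qed

\subsection{Proof of Lemma~\ref{lem:run}}\label{app:run}

Let $M$ have $r$ counters and initial state $q_0$. A transition $\tau=(q,Z,\varepsilon,q')$ applies in state $q$ when $Z$ is exactly the set of counters equal to zero. It adds $\varepsilon\in\{-1,0,1\}^r$ to the counters, and never decrements a zero. The machine halts when no transition applies.

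Given formulae $\mathsf{zero}$, $\mathsf{pos}$ and $\mathsf{add}_{-1},\mathsf{add}_0,\mathsf{add}_1$, and a constraint $b$, put
\[
\mathsf{move}(\tau,b)=\bigwedge_{c\in Z}\mathsf{zero}(x_c)\wedge\bigwedge_{c\notin Z}\mathsf{pos}(x_c)\wedge\exists\bar y.\Big(\bigwedge_{c}\mathsf{add}_{\varepsilon_c}(x_c,y_c)\wedge\exists\bar x.\dia{\bar x=\bar y\wedge b}X_{q'}\Big).
\]
Here we use three further variables $u,v,z$, and take
\begin{align*}
\mathsf{zero}(x)&=\dia{x=z}\tru,\qquad\mathsf{pos}(x)=\dia{x\neq z}\tru,\qquad\mathsf{add}_0(x,y)=\dia{x=y}\tru,\\
\mathsf{add}_1(x,y)&=\dia{u,v,x,y\text{ distinct}}\tru\wedge\lfp Y.\big(\dia{\star=x}\dia{\star=y}\tru\vee\dia{\star\neq x\wedge\star\neq y}Y\big),\\
\mathsf{add}_{-1}(x,y)&=\mathsf{add}_1(y,x).
\end{align*}
Take the least solution of
\begin{align*}
X_{\mathrm{in}}&=\dia{\star=v}X_{q_0}\vee\exists y.\big(\mathsf{add}_1(x_1,y)\wedge\exists x_1.\dia{x_1=y\wedge\star=u}X_{\mathrm{in}}\big),\\
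X_q&=\dia{\star=z}\tru\vee\textstyle\bigvee_{\tau\text{ leaving }q}\mathsf{move}(\tau,\star=v),
\end{align*}
and define the \cHML{} formula
\[
\mathsf{run}_M=\exists u,v,z,\bar x.\dia{\star=u\wedge(u,v,z\text{ distinct})\wedge x_1=\dots=x_r=z}X_{\mathrm{in}}.
\]

Suppose that Verifier has a winning strategy on $t$, and that it assigns $d,e,f_0$ to $u,v,z$. Consider the play in which Refuter always chooses the conjunct leading to $X_{\mathrm{in}}$ or to some $X_q$. This play is finite, so $t=d^{i+1}e^{k+1}f_0f_1\cdots$ for some $i$ and $k$. The play increments the first counter $i$ times and then passes through $k$ instances of $\mathsf{move}$. All the conjuncts that Refuter declines are true.

Whenever one of these conjuncts is evaluated, all earlier letters are $d$ or $e$. So $\mathsf{add}_1(x,y)$ holds there exactly when $x,y\notin\{d,e\}$ and the first occurrence of $x$ in $t$ is immediately followed by the first occurrence of $y$.

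By induction along the play, a counter with value $j$ is represented by $f_j$, and $d,e,f_0,\dots,f_j$ are pairwise distinct. Indeed, an increment forces the new representative to be $f_{j+1}$ and forces this value to be new. A decrement forces it to be $f_{j-1}$. The zero tests are correct because $f_j=f_0$ only for $j=0$. Hence the play follows the first $k$ steps of $M$ on input $i$, and $t$ has the stated form.

Conversely, on a trace of the stated form, Verifier wins by following the run of $M$ and representing $j$ by $f_j$.\qed

\subsection{Proof of Lemma~\ref{lem:arith}}\label{app:arith}

For an index $p$, list the distinct values of $t_pt_{p+1}\cdots$ in order of first occurrence. Say that the $n$-th value in this list, counting from $0$, \emph{represents} $n$ at $p$. With bound variables renamed apart, define
\begin{align*}
\mathsf{num}(x)&=x\preceq x,\qquad\mathsf{zero}(x)=\dia{\star=x}\tru,\qquad\mathsf{pos}(x)=\dia{\star\neq x}\tru,\\
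\mathsf{succ}(x,y)&=\mathsf{num}(y)\wedge\neg(y\preceq x)\wedge\forall z.(z\preceq x\vee y\preceq z).
\end{align*}
The formula $\mathsf{succ}(x,y)$ says that $y$ immediately follows $x$ in the current list. So we may take $\mathsf{inf}=\forall x.(\neg\mathsf{num}(x)\vee\exists y.\mathsf{succ}(x,y))$. From now on, $t$ has infinitely many values, so every number is represented at every index.

Representatives change as the trace is read, and we must keep track of this. The list at $p$ arises from the list at $p+1$ by moving $t_p$ to the front, or by adding it there if it is absent. Put
\[
\mathsf{add}_0(x,y)=\dia{\star=x}\mathsf{zero}(y)\vee\exists z.\dia{\star=z\wedge z\neq x}\big((z\preceq x\wedge\dia{x=y}\tru)\vee(x\preceq z\wedge\mathsf{succ}(x,y))\big).
\]
Suppose that $x$ represents $n$ at $p$. We claim that $\mathsf{add}_0(x,y)$ holds at $p$ exactly when $y$ represents $n$ at $p+1$. The first disjunct handles $n=0$. For $n>0$, the value $x$ represents $n$ at $p+1$ if $t_p$ precedes it in the list at $p+1$, and represents $n-1$ there otherwise. These are the two cases of the second disjunct.

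It follows that the formulae
\[
\mathsf{add}_1(x,y)=\exists z.(\mathsf{succ}(x,z)\wedge\mathsf{add}_0(z,y)),\qquad
\mathsf{add}_{-1}(x,y)=\exists z.(\mathsf{succ}(z,x)\wedge\mathsf{add}_0(z,y))
\]
say that $y$ represents $n+1$, respectively $n-1$, at $p+1$.

Use these formulae in $\mathsf{move}$. Given a counter machine with an accepting state, put $X_q=\tru$ for that state and $X_q=\bigvee_{\tau\text{ leaving }q}\mathsf{move}(\tau,\mathsf{true})$ for the others. In the least solution, $X_{q_0}$ holds exactly when the machine accepts from the counter values represented by $\bar x$. Auxiliary counters can be initialised with $\mathsf{zero}$. In particular, the graphs of addition and multiplication are definable on representatives at index $0$.

To read the trace, put
\[
\mathsf{at}(x,v)=\lfp X.\Big(\big(\mathsf{zero}(x)\wedge\dia{\star=v}\tru\big)\vee\exists y.\big(\mathsf{add}_{-1}(x,y)\wedge\exists x.\dia{x=y}X\big)\Big).
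\]
By induction on $n$, if $x$ represents $n$ at $p$, then $\mathsf{at}(x,v)$ holds at $p$ exactly when $t_{p+n}=v$. For each relation symbol $R$ of $\D$, including equality, let
\[
R^t=\{(n_1,\dots,n_k)\mid\D\models R(t_{n_1},\dots,t_{n_k})\}.
\]
On representatives at index $0$, this relation is defined by $\exists\bar v.(\bigwedge_i\mathsf{at}(x_i,v_i)\wedge\dia{R(\bar v)}\tru)$.

Relativising quantifiers to $\mathsf{num}$ and expressing negation by duality, we can therefore translate every first-order sentence about $(\N,+,\times,(R^t)_R)$ into \muHML, effectively.

Finally, $t\in\widetilde W_j\D^\omega$ holds if and only if there is a word $w\in W_j$ such that, for each of the finitely many symbols $R$ and all indices $n_1,\dots,n_k<|w|$,
\[
R^t(n_1,\dots,n_k)\iff\D\models R(w_{n_1},\dots,w_{n_k}).
\]
Recursively enumerable relations are effectively definable in arithmetic, so this is such a sentence, computable from $j$. Its translation is $\mathsf{acc}_j$.\qed

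\end{document}
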